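# A short proof that bounded geodesic directions on $\mathrm{SO}_3\backslash \mathrm{SL}_3(\mathbb R)/\Gamma$ are winning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a torsion-free subgroup of $\mathrm{SL}_3(\mathbb R)$ commensurable with $\mathrm{SL}_3(\mathbb Z)$. Guan and Wu proved that, at every point of $\mathrm{SO}_3\backslash \mathrm{SL}_3(\mathbb R)/\Gamma$, the directions of bounded geodesic rays form a hyperplane absolute winning set. We give a short elementary proof. Alice avoids short vectors in a lattice and in its dual, following a fixed timetable. If she ever missed a short vector, a cross product would produce a short vector in the other lattice at an earlier time.

## 1. Introduction

We write HAW for *hyperplane absolute winning*; the definition is recalled in §2. We give a new proof of the following theorem.

**Theorem 1** (Guan–Wu [GW, Theorem 1.3]). *Let $\Gamma\le \mathrm{SL}_3(\mathbb R)$ be torsion-free and commensurable with $\mathrm{SL}_3(\mathbb Z)$, and let $Y=\mathrm{SO}_3\backslash \mathrm{SL}_3(\mathbb R)/\Gamma$. For every $p\in Y$, the set of unit tangent vectors at $p$ whose geodesic ray is bounded in $Y$ is HAW on the unit sphere $S_p(Y)$.*

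### Previous proofs

The proof in [GW] extends work of An, Guan and Kleinbock [AGK], which builds on [BPV, An, NS]. It uses Minkowski's theorem to attach a dual vector and a height to each pair consisting of a rational point and a ball. It compares these heights across scales and locates the relevant hyperplanes by a case analysis. This gives a strategy in the hyperplane potential game, which a theorem of Fishman, Simmons and Urbański [FSU, Theorem C.8] converts into the HAW property.

The strongest known result is due to Wu [Wu2], who extended the method of [Wu1] to all finite-volume locally symmetric spaces of noncompact type. That proof uses:

- the criterion of Beresnevich, Nesharim and Yang [BNY] for HAW in terms of fractal measures;
- the Cantor potential game;
- quantitative nondivergence for fractal measures, which goes back to [KLW];
- estimates for a two-parameter family of auxiliary diagonal trajectories.

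### What is new

Our proof uses none of these tools. We give an explicit strategy in the hyperplane absolute game itself and verify it with one estimate, Lemma 5. Beyond the definition of HAW on manifolds and the standard description of geodesics, we quote only Mahler's compactness criterion. Two changes make this possible.

1. **The lattice and its dual are treated symmetrically.** Alice keeps the vectors of both longer than the same $\varepsilon$. Two short vectors competing for the same move have a cross product of length $O(\varepsilon^2)$ at an earlier time. This replaces the attached dual vectors, their heights, and the case analysis.
2. **A fixed timetable replaces the potential games.** Short vectors are sorted into geometrically growing classes, and each class is served on its own arithmetic progression of stages.

Some ingredients are familiar. Sorting rational points and lines into classes, and intersecting two lines to get a point of small height, go back to [BPV, An] and are used in [AGK, GW]. The observation that the weights can be treated as constant on a small ball is from [GW]. Sharing moves along disjoint progressions is Schmidt's device for intersecting countably many winning sets [Sch].

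The argument is specific to dimension three and does not recover Wu's general theorem. Theorem 1 is proved in §§2–4. In §5 we deduce the other two winning theorems of [GW].

## 2. The game

All norms are Euclidean, and $A^{-T}$ denotes the inverse transpose of $A$.

Let $\Omega\subset\mathbb R^m$ be open, let $S\subset\Omega$, and let $0<\beta<1/3$. In the hyperplane absolute game [BFKRW], Bob starts with a closed ball in $\Omega$. Whenever he has chosen a ball of radius $\rho$, Alice deletes the $\rho'$-neighbourhood of an affine hyperplane, for some $0<\rho'\le\beta\rho$. Bob then chooses a closed ball of radius at least $\beta\rho$ in what remains of his previous ball. Alice wins if the intersection of Bob's balls meets $S$.

The set $S$ is *HAW on $\Omega$* if Alice has a winning strategy for every $\beta$. A subset of a manifold is HAW if it is HAW in each chart of an atlas. This does not depend on the atlas [KW, §3], so the property is local.

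We say that Alice *deletes* a set if her neighbourhood contains it. She *waits* if she uses a hyperplane through the centre of Bob's ball, which at least halves the radius. A *critical zero* of a function is a point where both the function and its gradient vanish.

The next two lemmas are routine, and we include the proofs for completeness.

**Lemma 2.** *Fix $\beta$ and a closed ball $B$. Let $\phi$ be a $C^1$ map from a neighbourhood of $B$ to $\mathbb R^k$. Suppose that for every $v\in\mathbb R^k\setminus\{0\}$ the function $f_v(x)=\phi(x)\cdot v$ has no critical zero in $B$. Then there is $c>0$ with the following property. If Bob's current ball $B'\subset B$ has radius $\rho\le c$, then for any $v\neq0$ Alice can delete*
$$\{x\in B':|f_v(x)|\le c\rho|v|\}$$
*in one move.*

*Proof.* We may assume $|v|=1$. By compactness there is $\kappa>0$ such that $|f_v|+|\nabla f_v|\ge2\kappa$ on $B$ for all unit $v$. Choose $c\le\min(1,\beta\kappa/5)$ so small that each such $\nabla f_v$ varies by at most $\beta\kappa/5$ on any ball of radius at most $c$ in $B$.

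If $x_0$ and $x$ lie in the displayed set, then $|\nabla f_v(x_0)|\ge\kappa$, and the mean value theorem gives
$$|\nabla f_v(x_0)\cdot(x-x_0)|\le 2c\rho+2\rho\cdot\beta\kappa/5<\beta\kappa\rho .$$
So the set lies in the $\beta\rho$-neighbourhood of a hyperplane through $x_0$. ∎

**Lemma 3.** *Let $P\not\equiv0$ be a real-analytic function on a connected analytic manifold. A set that is HAW on $\{P\ne0\}$ is HAW on the whole manifold.*

*Proof.* Play in an analytic chart. At each point some partial derivative $\partial^\alpha P$ is nonzero. Bob's first ball is compact, so Alice can wait until a single $\partial^\alpha P$ has no zero on his current ball.

If $\alpha\ne0$, then some derivative of $P$ of order $|\alpha|-1$ has no critical point on this ball. After waiting further, Alice deletes its zeros by Lemma 2 with $k=1$. After $|\alpha|$ such steps Bob's ball lies in $\{P\neq0\}$, where she has a winning strategy. ∎

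## 3. The strategy

**Proposition 4.** *Let $\Omega\subset\mathbb R^m$ be open. Let $\lambda:\Omega\to\mathbb R^3\setminus\{0\}$ and $h:\Omega\to\mathrm{GL}_3(\mathbb R)$ be $C^1$ maps, with $\lambda_1\ge\lambda_2\ge\lambda_3$ and $\lambda_1+\lambda_2+\lambda_3=0$. Assume:*

> **(N)** *For every $v\in\mathbb R^3\setminus\{0\}$, the functions $x\mapsto(h(x)v)_1$ and $x\mapsto(h(x)^{-T}v)_3$ have no critical zero.*

*Then the set of $x\in\Omega$ such that*
$$\inf_{t\ge0}\ \inf_{v\in\mathbb Z^3\setminus\{0\}}\big|\operatorname{diag}(e^{t\lambda_i(x)})\,h(x)v\big|>0$$
*is HAW on $\Omega$.*

The proof occupies the rest of this section.

### Step 1. Set-up

Dividing $\lambda$ by $\lambda_1-\lambda_3$ does not change the target set. We may therefore assume
$$\lambda_1-\lambda_3=1,\qquad\text{and hence}\qquad \lambda_1\ge\tfrac13,\qquad -\lambda_2\le\tfrac12\lambda_1. \tag{1}$$
The inequalities follow from $3\lambda_1=(\lambda_1-\lambda_2)+1$ and $\lambda_1+2\lambda_2=\lambda_2-\lambda_3$.

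Fix $\beta$ and Bob's first ball $B$. Put $R=1/\beta$ and
$$A_t(x)=\operatorname{diag}(R^{t\lambda_i(x)})\,h(x).$$

We call $(\lambda,h)$ the *primal side*. The *dual side* is
$$\lambda^*=(-\lambda_3,-\lambda_2,-\lambda_1),\qquad h^*=Jh^{-T},$$
where $J$ reverses the order of the three coordinates. The dual side also satisfies the hypotheses and (1), and its dual is the primal side. Its matrices are $A_t^*=JA_t^{-T}$, so
$$|A_tv\times A_tv'|=|\det h|\cdot|A_t^*(v\times v')|. \tag{2}$$
Every definition and statement below applies to both sides. We write each one for the primal side.

Let $B_n$ be Bob's first ball of radius at most $R^{-n}$, and call Alice's reply to it *stage $n$*. For all large $n$ the radius of $B_n$ lies in $(R^{-n-1},R^{-n}]$, so different stages are different moves.

By (N) and Lemma 2, we can fix a large integer $n_0\geq 0$ and a small $\delta>0$, valid for both sides, such that at any stage $n\ge n_0$ Alice can delete any one of the sets
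$$Z_n(v)=\{x\in B_n:\ |(h(x)v)_1|\le\delta R^{-n}|v|\},\qquad v\neq0 .$$
The set $Z_n(v)$ depends on $v$ only through the line $\mathbb Rv$. Decreasing $\delta$, we also arrange that
$$|h(x)v|\ge\delta R^{100}|v|\qquad(x\in B,\ v\in\mathbb R^3). \tag{3}$$

Let $0<\varepsilon\le\delta R^{-n_0}$; its value will be fixed in Step 4. Constants implied by $\ll$ depend only on $\lambda,h,B,\beta,\delta$. In particular they do not depend on $\varepsilon$.

### Step 2. The timetable

A *threat* is a triple $(v,x,t)\in(\mathbb Z^3\setminus\{0\})\times B\times\mathbb Z_{\ge0}$ with
$$|A_t(x)v|\le\varepsilon .$$
Its *deadline* is the real number $d$ defined by
$$\varepsilon R^{-t\lambda_1(x)}=\delta R^{-d}|v|. \tag{4}$$
The left side of (4) is an upper bound for $|(h(x)v)_1|$. Hence
$$n\le d\ \text{ and }\ x\in B_n\quad\Longrightarrow\quad x\in Z_n(v). \tag{5}$$

By (3), (4) and (1),
$$\varepsilon\ge R^{t\lambda_3(x)}\,\delta R^{100}|v|=\varepsilon R^{100+d-t}.$$
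Since $|v|\ge1$, (4) also gives $R^d\ge(\delta/\varepsilon)R^{t/3}$. Therefore
$$n_0+t/3\le d\le t-100. \tag{6}$$

The *level* of the threat is the unique $L\in\{2^{j/2}:j=0,1,2,\dots\}$ with
$$100L\le t-d<100\sqrt2\,L .$$
Its *type* is the pair consisting of its side and its level.

For each integer $i\ge0$ there are four types with $L\in\{2^i,2^i\sqrt2\}$. Assign to them, in any fixed order, the four progressions
$$2^i(r+8\mathbb Z),\qquad r=1,3,5,7 .$$
These progressions are pairwise disjoint as $i$ and $r$ vary. A type of level $L$ receives one with common difference at most $8L$.

We say that a threat is *booked for $n$* if $n$ is the largest member of its type's progression with $n\le d$. Thus **all threats booked for the same $n$ have the same type**. A threat of level $L$ booked for $n$ satisfies
$$0\le d-n\le8L,\qquad 100L\le t-n\le150L,\qquad n\ge n_0+t/4. \tag{7}$$
For the middle bound, note that $100\sqrt2+8<150$. For the last, (6) gives $L\le t/100$, so $n\ge n_0+t/3-8t/100$.

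### Step 3. The estimate

**Lemma 5.** *There is a constant $C$, independent of $\varepsilon$, with the following property. Let $(v,x,t)$ and $(v',x',t')$ be threats booked for the same $n$, and let $y\in B$ be within $2R^{-n}$ of both $x$ and $x'$. Then*
$$|A_n^*(y)(v\times v')|\le C\varepsilon^2 .$$

*Proof.* Let $L$ be the common level. Write $\lambda_i=\lambda_i(y)$ and $M=R^{75L\lambda_1}\ge1$. We claim that $u=A_n(y)v$ satisfies
$$|u_1|\ll\varepsilon/M,\qquad |u_2|\ll\varepsilon M,\qquad |u_3|\ll\varepsilon/M. \tag{8}$$

The maps $\lambda$ and $h$ are Lipschitz on $B$, and $t\le4n$ by (7). Hence
$$t\,|\lambda_i(x)-\lambda_i|\ll nR^{-n}\le1,\qquad |h(y)v-h(x)v|\ll R^{-n}|v|. \tag{9}$$
In particular, replacing $R^{t\lambda_i(x)}$ by $R^{t\lambda_i}$ costs only a bounded factor.

Put $\eta=R^{n\lambda_3}|v|=R^{n(\lambda_1-1)}|v|$. By (4), (7) and $25\lambda_1\ge8$,
$$\eta\ll\varepsilon R^{(d-n)-\lambda_1(t-n)}\le\varepsilon R^{8L-100L\lambda_1}\le\varepsilon/M .$$
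Since $|u_3|\ll\eta$, this proves the third bound in (8).

For $i=1,2$ we have $|(h(x)v)_i|\le\varepsilon R^{-t\lambda_i(x)}$. So (9) gives
$$|u_i|\ll R^{n\lambda_i}\big(\varepsilon R^{-t\lambda_i}+R^{-n}|v|\big)\le\varepsilon R^{-\lambda_i(t-n)}+\eta .$$
By (1) and (7),
$$R^{-\lambda_1(t-n)}\le 1/M,\qquad R^{-\lambda_2(t-n)}\le R^{150L\lambda_1/2}=M .$$
This proves (8).

The vector $u'=A_n(y)v'$ satisfies (8) with the same $M$. The coordinates of $u\times u'$ involve only products $u_iu'_j$ with $i\neq j$, and each of these is $O(\varepsilon^2)$. Now apply (2), noting that $|\det h|$ is bounded below on $B$. ∎

### Step 4. Alice wins

Take $C$ valid for both sides, and fix $\varepsilon=\min(\delta R^{-n_0},1/C)$. Alice plays as follows.

> At stage $n\ge n_0$, if there is a threat $(v',x',t')$ booked for $n$ with $x'\in B_n$, she picks any one and deletes $Z_n(v')$, taken on the side of that threat. On all other moves she waits.

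Waiting at least halves the radius, so every stage is reached and the balls shrink to a point $y$. We claim that there is no threat of the form $(v,y,t)$ on either side.

Suppose there is one, and choose it with $t$ minimal over both sides. It is booked for some $n$, and $n_0\le n<t$ by (7). Since $y\in B_n$, at stage $n$ Alice picked a threat $(v',x',t')$ of the same type with $x'\in B_n$, and deleted $Z_n(v')$.

Thus $y\notin Z_n(v')$, whereas $y\in Z_n(v)$ by (5). So $v$ and $v'$ are not parallel, and $v\times v'\in\mathbb Z^3\setminus\{0\}$. By Lemma 5 and $C\varepsilon^2\le\varepsilon$, the triple $(v\times v',y,n)$ is a threat on the other side. Since $n<t$, this contradicts the choice of $t$.

Hence $|A_t(y)v|>\varepsilon$ for all nonzero $v\in\mathbb Z^3$ and all integers $t\ge0$. Passing to real $t\ge0$ loses only a bounded factor, so $y$ lies in the target set. This proves Proposition 4. ∎

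## 4. Proof of Theorem 1

Write $G=\mathrm{SL}_3(\mathbb R)$ and $p=\mathrm{SO}_3\,g\Gamma$. As usual, $S_p(Y)$ is identified with the sphere $\Sigma$ of symmetric traceless matrices $X$ with $\operatorname{tr}X^2=1$. The ray in direction $X$ is $\{\mathrm{SO}_3\,e^{tX}g\Gamma:t\ge0\}$.

The group $\mathrm{SO}_3$ is compact, and $G/(\Gamma\cap\mathrm{SL}_3(\mathbb Z))$ is a finite cover of both $G/\Gamma$ and $G/\mathrm{SL}_3(\mathbb Z)$. So the ray is bounded if and only if the set of lattices $\{e^{tX}g\mathbb Z^3:t\ge0\}$ is relatively compact. Mahler's criterion [Ca, Chapter V] says that a set of unimodular lattices is relatively compact if and only if the lengths of their nonzero vectors are bounded away from $0$. The ray is therefore bounded if and only if
$$\inf_{t\ge0}\ \inf_{v\in\mathbb Z^3\setminus\{0\}}|e^{tX}gv|>0. \tag{10}$$

Apply Lemma 3 to the discriminant of the characteristic polynomial of $X$. It then suffices to work in a small neighbourhood of a matrix in $\Sigma$ with distinct eigenvalues. There the eigenvalues $\lambda_1(X)>\lambda_2(X)>\lambda_3(X)$ are smooth, and we can choose corresponding unit eigenvectors smoothly. The invertible matrix $F(X)$ with these eigenvectors as rows satisfies
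$$|F(X)e^{tX}w|=\big|\operatorname{diag}(e^{t\lambda_i(X)})F(X)w\big|\qquad(w\in\mathbb R^3). \tag{11}$$
The unit eigenvectors are unique up to sign, so by continuity
$$F(rXr^{-1})=F(X)r^{-1}\qquad\text{for }r\in\mathrm{SO}_3\text{ near the identity}. \tag{12}$$

Put $h(X)=F(X)g$. By (11), the set defined by (10) is the target set of Proposition 4. It remains to check (N).

Each function in (N) has the form $X\mapsto e(X)\cdot w$, where $e(X)$ is a row of $F(X)$ or of $F(X)^{-T}$, and $w$ is the nonzero vector $gv$ or $g^{-T}v$. Regarding $e(X)$ as a column vector, (12) gives $e(rXr^{-1})=r\,e(X)$.

Suppose $e(X)\cdot w=0$. Let $r_\theta$ be the rotation through the angle $\theta$ that turns $e(X)$ towards $w$. Then
$$e(r_\theta Xr_\theta^{-1})\cdot w=|e(X)|\,|w|\sin\theta ,$$
which has nonzero derivative at $\theta=0$. So (N) holds, and Proposition 4 proves Theorem 1. ∎

## 5. The other winning theorems of Guan and Wu

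This section is not needed for Theorem 1.

**Corollary 6** ([GW, Theorem 4.1]). *Let $U\subset \mathrm{SL}_3(\mathbb R)$ be the group of unipotent upper triangular matrices. The set of $(s,u)\in(\frac12,1)\times U$ for which the lattices $\operatorname{diag}(e^{st},e^{(1-s)t},e^{-t})\,u\mathbb Z^3$, $t\ge0$, form a bounded set is HAW.*

*Proof.* Take $\lambda=(s,1-s,-1)$ and $h=u$, and write $x=u_{13}$, $y=u_{23}$, $z=u_{12}$. The functions in (N) are
$$v_1+zv_2+xv_3\qquad\text{and}\qquad (yz-x)v_1-yv_2+v_3 .$$
Neither has a critical zero when $v\neq0$. Apply Proposition 4 and Mahler's criterion. ∎

The next result concerns all directions in $\mathfrak{sl}_3(\mathbb R)$, whose space of rays we identify with the sphere $\operatorname{tr}XX^T=1$. The reduction in the arXiv version of [GW] parametrizes only matrices with real eigenvalues. Proposition 4 allows equal weights, so it also covers the open set of matrices with non-real eigenvalues.

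**Corollary 7** ([GW, Theorem 1.7]). *For every $g\in\mathrm{SL}_3(\mathbb R)$, the set of $X$ in the unit sphere of $\mathfrak{sl}_3(\mathbb R)$ for which $\{e^{tX}g\mathbb Z^3:t\ge0\}$ is bounded is HAW.*

*Proof.* By Lemma 3 we may work in a small connected neighbourhood of a matrix with distinct nonzero eigenvalues. Let $\lambda(X)$ list the real parts of the eigenvalues in decreasing order. By the argument of §4, it suffices to check that $\lambda$ is smooth and nonzero, and to find a smooth $F(X)\in\mathrm{GL}_3(\mathbb R)$ satisfying (11) and (12).

If the eigenvalues are real, the conditions on $\lambda$ are clear, and we take unit left eigenvectors as the rows of $F$.

Otherwise the eigenvalues are $a\pm ib$ and $-2a$, with $a\neq0$ and $b>0$. Then $\lambda$ equals $(a,a,-2a)$ or $(-2a,a,a)$, according to the sign of $a$, so it is smooth and nonzero. Choose a left eigenvector $\zeta(X)\in\mathbb C^3$ for $a+ib$, depending analytically on $X$.

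The function $|\sum_j\zeta_j^2|^2$ is not identically zero. Indeed, conjugating $X$ by a diagonal matrix near the identity, and renormalizing, rescales the coordinates of $\zeta$ independently, up to a common factor. By Lemma 3 we may therefore work near a point where $\sum_j\zeta_j^2\neq0$. There we normalize $\zeta$ smoothly so that $\sum_j\zeta_j^2=1$, which determines it up to sign.

As the rows of $F$, take $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and a real unit left eigenvector for $-2a$, ordered to match $\lambda$. Uniqueness up to sign gives (12). The identity $|\zeta e^{tX}w|=e^{ta}|\zeta w|$ gives (11). ∎
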